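\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{class_thm}{Classification Theorem (5.1)}
\newtheorem*{graph_thm}{Graph Manifold Theorem (5.2)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\RP{\mathbb{RP}}
\def\inte{\operatorname{int}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Knots with rational genus less than $1/12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Gordon proved that a knot of rational genus less than $1/402$ in a closed $3$-manifold is geometric, meaning that it has one of a few standard positions relative to the geometric decomposition. We extend the topological part of their classification to rational genus less than $1/12$. Outside small Seifert fiber spaces exactly two new knots appear, of rational genus $1/16$ and $1/14$. In particular the optimal constant for toroidal graph manifolds is $1/16$. In small Seifert fiber spaces at most finitely many further knots appear below any bound smaller than $1/12$, and none below $1/21$. The main step is a weighted Euler characteristic count for the intersection of a rational Seifert surface with a twice-punctured torus.
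\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot of finite order in the homology of a closed orientable $3$-manifold $M$. A {\em $p$-Seifert surface} for $K$ is an oriented surface $S$, properly embedded in the exterior of $K$, whose boundary winds $p>0$ times along $K$. The {\em rational genus} $\|K\|$ is the least value of $-\chi(S)/2p$, where disks and spheres are not counted.

Cores of Dehn fillings can have arbitrarily small rational genus. Calegari and Gordon \cite{CG} showed that knots with $\|K\|<1/402$ can nevertheless be listed. Their constant is $1/24$ for lens spaces and toroidal graph manifolds \cite[Theorem~5.2, Remark~5.20]{CG}, and they sketch an improvement of $1/402$ to $1/50$ \cite[Proposition~4.9]{CG}. Sharper statements are known for special surfaces. Baker \cite{Baker} treats surfaces with connected boundary in lens spaces, and Boyer, Gordon and Zhang \cite{BGZ} treat once-punctured tori in hyperbolic knot exteriors.

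A natural threshold for the problem is $1/12$. This is the constant in \cite[Theorem~5.1]{CG} for reducible manifolds, where it is attained by the connected sum of cores of Heegaard solid tori in $\RP^3$ and $L(3,1)$; see \cite[Theorem~2.17]{CG}. One might expect the whole list to remain complete up to $1/12$. We show that it does not, and, outside small Seifert fiber spaces, we find all the new topological types of knot.

Section~\ref{surfaces_section} fixes conventions and constructs the two new knots. Section~\ref{graph_section} contains the combinatorial estimates, \S~\ref{hyperbolic_section} applies them to knots with hyperbolic exterior, and \S~\ref{general_section} proves the classification.

\subsection{Statement of results}

Connected summands of $M$ that miss $K$ do not affect $\|K\|$, so we assume that the exterior of $K$ is irreducible. A {\em piece} of $M$ is a piece of its JSJ decomposition. A closed hyperbolic or Seifert fibered manifold is its own piece, and the fiber of a torus bundle with Anosov monodromy is a JSJ torus. Cables may be trivial. As in \cite{CG}, a {\em Margulis tube} is an embedded tube of radius at least $0.531$ about a geodesic of length at most $0.162286$.

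Regrouping the list in \cite{CG}, we call $K$ {\em geometric} if, up to isotopy, it is
\begin{itemize}
\item[(G1)] a fiber of a Seifert fibration of a piece of $M$; or
\item[(G2)] a cable of an exceptional fiber of such a fibration, where $M$ is not $S^3$ or a lens space; or
\item[(G3)] a curve on a JSJ torus of $M$; or
\item[(G4)] a fiber of a twisted circle bundle over the M\"obius band contained in a Seifert piece of $M$; or
\item[(G5)] a cable of the core of a Margulis tube in a hyperbolic piece of $M$.
\end{itemize}
A knot is {\em hyperbolic} if its exterior is. A {\em small SFS} is an atoroidal Seifert fiber space over $S^2$ with three exceptional fibers. The knots $K_{16}$ and $K_{14}$ of \S~\ref{examples_subsection} lie in toroidal manifolds and have rational genus $1/16$ and $1/14$.

\begin{class_thm}
Let $K$ be a knot with irreducible exterior in a closed $3$-manifold $M$, and suppose $\|K\|<1/12$. Then either
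\begin{enumerate}
\item $K$ satisfies one of \textup{(G1)--(G4)}; or
\item $K$ is a cable, with winding number $k\ge1$, of a hyperbolic knot $K_0$ in a hyperbolic piece of $M$, and $K_0$ is isotopic to the core of a Margulis tube if $\|K\|\le k/49$; or
\item $K$ is $K_{16}$ or $K_{14}$, up to homeomorphism; or
\item $M$ is a small SFS other than a prism manifold, $K$ is hyperbolic, and $\|K\|>1/21$.
\end{enumerate}
For each $c<1/12$, only finitely many pairs $(M,K)$ as in \textup{(4)} have $\|K\|\le c$.
\end{class_thm}

\begin{graph_thm}
In a closed irreducible toroidal graph manifold, every non-trivial knot with $\|K\|<1/16$ is geometric. The constant $1/16$ is optimal.
\end{graph_thm}

The table compares the constants below which all knots are geometric. Values in parentheses are those sketched in \cite{CG}.

\begin{center}
\begin{tabular}{l|c|l}
$M$ & \cite{CG} & here\\ \hline
lens space & $1/24$ & $1/12$\\
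prism manifold & $1/402$ ($1/50$) & $1/12$\\
toroidal graph manifold & $1/24$ & $1/16$, optimal\\
other small SFS & $1/402$ ($1/50$) & $1/21$; any $c<1/12$ with\\
 & & finitely many exceptions\\
has a hyperbolic piece & $1/402$ ($1/50$) & $1/49$
\end{tabular}
\end{center}

Two things are not proved here. We know of no knot as in (4), but we cannot show that there is none. And in (2) we do not obtain a Margulis tube, or even a geodesic, in the whole range $\|K\|<1/12$. The constants $1/21$ and $1/49$ come directly from known cusp estimates, by the method of \cite[Proposition~4.9]{CG}, and we do not expect them to be sharp.

\subsection{Attributions}

The method of intersection graphs is due to Gordon and Litherland \cite{GL}; see also \cite{Gordon}. The innermost disk argument in Proposition~\ref{easy_proposition} is taken from \cite[Theorem~5.2, Remark~5.7, Proposition~5.14]{CG}. It leaves open the case of a torus meeting the knot twice, which is settled in \S~\ref{torus_subsection}. The Dehn filling that defines $K_{14}$ appears in \cite{Gordon}, and we recognize it using \cite{BGZ}. The limiting argument in \S~\ref{finite_subsection} follows Agol \cite[Theorem~4.1]{Agol2}.

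\section{$p$-Seifert surfaces}\label{surfaces_section}

\subsection{Definitions}

All $3$-manifolds are compact, connected and orientable, with boundary a possibly empty union of tori. Such a manifold is {\em hyperbolic} if its interior has a complete hyperbolic metric of finite volume. For a knot $K\subset M$ we put $X=M-\inte N(K)$ and $T_0=\partial N(K)$, and we write $\mu$ for the meridian. A dot denotes algebraic intersection number on a torus.

If $M$ has boundary, we allow a $p$-Seifert surface to have additional boundary on $\partial M$. In all cases
$$\|K\|=\inf_F \frac{-\chi^-(F)}{2p},$$
where $\chi^-(F)$ is the sum of the negative Euler characteristics among the components of $F$.

A $p$-Seifert surface is {\em good} if it is connected and incompressible, and its boundary curves on $T_0$ are essential and coherently oriented. The infimum may be taken over good surfaces, and for closed $M$ it is attained \cite[Lemma~2.6, Proposition~2.10]{CG}. If $M$ is a rational homology sphere and $F$ is good, then $p$ is the order of $[K]$ \cite[Lemma~2.13]{CG}.

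Suppose $X$ is irreducible with incompressible boundary. A connected orientable incompressible surface in $X$ that is not boundary parallel is {\em essential}. Since $\partial X$ consists of tori, such a surface is also boundary incompressible, and no essential arc in it is homotopic into $\partial X$ rel endpoints. Good surfaces are essential.

\subsection{Seifert pieces}\label{pieces_subsection}

We use the following standard description of the JSJ decomposition of an irreducible manifold that is not a torus bundle or $T^2\times I$ \cite[\S~1.6]{AFW}. A family of disjoint incompressible tori is the JSJ family exactly when the pieces are hyperbolic or Seifert fibered, none is $T^2\times I$, and no choice of Seifert fibrations makes the fibers agree across one of the tori.

Let $Q$ be the orientable twisted $I$-bundle over the Klein bottle. It fibers over the disk with two cone points of order $2$, with fiber slope $\alpha$ on $\partial Q$. It also fibers over the M\"obius band, with fiber slope $\beta$. We have $\alpha\cdot\beta=\pm1$, and $\beta$ spans the kernel of $H_1(\partial Q;\Q)\to H_1(Q;\Q)$.

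Let $P$ be a Seifert fiber space with boundary, other than a solid torus or $T^2\times I$. Its fibration is unique unless $P=Q$. Write $-c(P)$ for the Euler characteristic of the base orbifold. Then
\begin{itemize}
\item $c(Q)=0$, and otherwise $c(P)\ge1/6$;
\item $c(P)\ge1/2$ if $\partial P$ is disconnected;
\item $0<c(P)<1/3$ only if the base is a disk with two cone points, of orders $(2,3)$, $(2,4)$ or $(2,5)$. In these cases $c(P)=1/6$, $1/4$ or $3/10$.
\end{itemize}

\begin{lemma}\label{piece_lemma}
Let $M$ be closed and let $X$ be irreducible with incompressible boundary. Let $S$ be a good $p$-Seifert surface meeting the JSJ tori of $X$ minimally. Then $|\chi(S)|=\sum|\chi(S\cap P)|$, summed over the pieces $P$ of $X$.

Let $P$ be a Seifert piece, let $T$ be a component of $\partial P$ with fiber slope $f$, and let $\sigma=[S\cap T]\in H_1(T)$. Then
\begin{enumerate}
\item $|\chi(S\cap P)|\ge c(P)\,|\sigma\cdot f|$;
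\item if $P=Q$, then $|\sigma\cdot f|\le|\sigma\cdot g|$ for every slope $g\ne\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality each component of $S\cap P$ is essential in $P$, so is not a disk. This gives the sum formula. In a Seifert piece each component is isotopic to a vertical or a horizontal surface \cite{Hatcher}. The horizontal ones cover the base orbifold with total degree at least $|\sigma\cdot f|$, which gives (1). If $P=Q$ then $\sigma=j\beta$ for some $j$, and $|\sigma\cdot f|\le|j|\le|\sigma\cdot g|$.
\end{proof}

\subsection{Two examples}\label{examples_subsection}

\begin{example}[The knot $K_{16}$]\label{K16}
Let $E$ be the trefoil exterior. Glue $Q$ to $E$ so that $\alpha$ is the meridian and $\beta$ is the Seifert fiber of $E$, and call the result $M$. Let $K_{16}$ be an exceptional fiber of the fibration of $Q$ over the disk. Self-homeomorphisms of $Q$ change the signs of $\alpha$ and $\beta$ independently, and a half-turn of the base disk exchanges the two exceptional fibers. So the pair $(M,K_{16})$ is well defined.

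With suitable signs the longitude of $E$ is $\lambda=6\alpha+\beta$. The cable space $P=Q-\inte N(K_{16})$ has $c(P)=1/2$. Since $|\lambda\cdot\alpha|=1$, it contains a horizontal pair of pants that meets $\partial Q$ in two copies of $\lambda$. Attach two genus one Seifert surfaces of the trefoil. The result has $\chi=-3$, and $p=24$ because $2\lambda=12\alpha=24[K_{16}]$ in $H_1(Q;\Q)$.

Conversely, a good surface with $\sigma=j\lambda$ has $p=12|j|$, and $|\chi|\ge|j|/2+|j|$ by Lemma~\ref{piece_lemma}. Hence $\|K_{16}\|=1/16$.

The other fibration of $Q$ extends over $E$. So $M$ is Seifert fibered over $\RP^2$ with cone points of orders $2$ and $3$. This orbifold is hyperbolic, so the fibration is unique. The knot projects to a one-sided curve, so it is not homotopic to a multiple of a fiber. There are no JSJ tori, and knots of type (G4) have rational genus $0$. Thus $K_{16}$ is not geometric.
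\end{example}

\begin{example}[The knot $K_{14}$]\label{K14}
With the conventions of \cite{BGZ}, let $X$ be the $(-5/2)$-filling of one cusp of the left-handed Whitehead link exterior. Let $M$ be the $(-7/2)$-filling of $X$, and let $K_{14}$ be the core of this second filling. Then $X$ is hyperbolic and $M$ is toroidal \cite{Gordon,BGZ}. So $K_{14}$ meets every incompressible torus in $M$, and it satisfies neither (1) nor (2) of the Classification Theorem.

The exterior $X$ contains a once-punctured torus of slope $0$, which is a $7$-Seifert surface. As $M$ is a rational homology sphere, every good surface has $p=7$, and $\chi\le-1$ because $X$ is hyperbolic. Hence $\|K_{14}\|=1/14$.
\end{example}

\section{Graphs}\label{graph_section}

Throughout this section $K$ is a hyperbolic knot in $M$, and $F$ is a good $p$-Seifert surface. In particular $\chi(F)<0$. The boundary components of the universal cover of $X$ will be called {\em planes}. A lift of an essential arc of $F$ joins two different planes.

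\begin{lemma}\label{plane_lemma}
Only the trivial element of $\pi_1(X)$ preserves a set of two different planes. An element that commutes with a non-trivial element of $\pi_1(T_0)$ lies in $\pi_1(T_0)$.
\end{lemma}

\begin{proof}
If $g$ preserves a set of two planes, then $g^2$ fixes two parabolic fixed points. So $g^2=1$, and hence $g=1$. If $h\ne1$ preserves a plane $A$ and commutes with $g$, then $h$ preserves $gA$, so $gA=A$.
\end{proof}

\subsection{Admissible surfaces}

Let $\widehat G$ be a connected oriented surface, properly embedded in $M$, that meets $N(K)$ in $n$ meridian disks. These disks are the {\em vertices}. Each has a sign, given by the direction in which $K$ crosses it. Put $G=\widehat G\cap X$.

We take $F$ and $G$ transverse, with their boundary curves on $T_0$ straight in a flat metric. So $\partial F$ meets each vertex in $p$ points, all of one sign. An {\em edge} is an arc of $F\cap G$ with an endpoint on $T_0$. It is an {\em interior} edge if both endpoints are on $T_0$, and a {\em boundary} edge otherwise. The ends of an arc of $F\cap G$ are points of $\partial F\cap\partial G$ of opposite sign. Therefore {\em an interior edge joins vertices of opposite sign}.

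\begin{definition}
The surface $\widehat G$ is {\em admissible} if $n>0$ and every edge is essential in $F$.
\end{definition}

An admissible surface need not be incompressible, and we ignore closed curves of $F\cap G$. Two edges are {\em parallel} in $F$ if they are opposite sides of a rectangle in $F$ whose other sides lie in $\partial F$. Parallelism in $G$ is defined in the same way. The next lemma is standard; compare \cite{GL,Gordon}.

\begin{lemma}\label{both_lemma}
If $\widehat G$ is admissible, no two edges are parallel in both $F$ and $G$.
\end{lemma}

\begin{proof}
Suppose $e$ and $e'$ are. Lift $e$ to an arc joining planes $A$ and $B$, where $A$ covers $T_0$, and lift the two rectangles along it. Their far sides are lifts of $e'$ joining $A$ to $B$. By Lemma~\ref{plane_lemma} these lifts coincide. Then in $A$ a line covering a curve of $\partial F$ meets a line covering a curve of $\partial G$ twice, which is impossible.
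\end{proof}

\begin{proposition}\label{easy_proposition}
Suppose $\widehat G$ is admissible, and is a sphere, a disk, an annulus, or a torus with $n\ne2$. Then $p\le6|\chi(F)|$.
\end{proposition}

\begin{proof}
The edges have $pn$ endpoints on $T_0$, and they form at most $3|\chi(F)|$ parallel families in $F$. So it is enough to show that a family contains at most $n$ interior edges or at most $2n$ boundary edges. Label the vertices by $\Z/n\Z$ in order along $K$.

Suppose $e_0,\dots,e_n$ are consecutive parallel interior edges. Since $\partial F$ is coherently oriented, there are $a,b$ such that $e_j$ joins the vertices $a+j$ and $b-j$. No edge is a loop, so $i\mapsto a+b-i$ divides the vertices into $n/2$ pairs. The edges $e_j$ join each pair twice, except for one pair which they join three times, forming a theta graph $\Theta$.

We claim that two of these edges with the same vertices bound a disk in $\widehat G$. If $\widehat G$ is planar, then $\Theta$ has three complementary regions and one of them misses $\partial\widehat G$. Suppose $\widehat G$ is a torus and no two edges of $\Theta$ bound a disk. A torus contains no pair of pants with three essential boundary curves. So a neighborhood of $\Theta$ is a once-punctured torus, and its complement is a disk. This disk contains another pair together with its two edges, because $n\ne2$. The claim follows.

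An innermost such disk has no vertex in its interior, since that vertex would bring its pair and their edges with it. So two of the $e_j$ are parallel in $G$, contrary to Lemma~\ref{both_lemma}.

Now suppose there are $2n+1$ consecutive parallel boundary edges. Every vertex meets at least two of them, and one vertex meets three. Two of these three end on the same component of $\partial\widehat G$, so they cut a disk off $\widehat G$. Among the disks cut off by two edges of the family with a common vertex, an innermost one has no vertex in its interior. This again contradicts Lemma~\ref{both_lemma}.
\end{proof}

\subsection{Twice-punctured tori}\label{torus_subsection}

In this subsection $\widehat G$ is an admissible torus with two vertices $u$ and $v$. They have opposite signs, and there are $p$ edges, each joining $u$ to $v$. A {\em class} is a parallelism class of edges in $G$.

The two vertices cut $T_0$ into a {\em black} annulus and a {\em white} annulus. Each contains $p$ arcs of $\partial F$, called {\em corners}. Cutting $F$ along the edges gives the {\em faces}. A boundary curve of a face that does not lie in $\partial M$ is a {\em circuit}. It consists of edges and corners in alternation, and its {\em length} is the number of edges.

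The black annulus leaves $u$ and $v$ on the same side of $\widehat G$. Hence all the corners of a circuit have one color, and each edge lies on one circuit of each color. Disk faces have length at least $2$. Those of length $2$ and $3$ are {\em bigons} and {\em trigons}.

Number the edges by $\Z/p\Z\subset\R/p\Z$, anticlockwise around $u$. A class $i$ with $n_i$ edges is then the set of integers in an interval $I_i$ of length $n_i$ with half-integer ends. Let $m_i$ be the midpoint of $I_i$. Let $\iota$ be the involution of $\Z/p\Z$ that reverses each $I_i$.

\begin{lemma}\label{model_lemma}
There are at most four classes. For each color there is a reflection $\rho$ of $\R/p\Z$, preserving $\Z/p\Z$, such that the circuits of that color are the orbits of $\rho\iota$.
\end{lemma}

\begin{proof}
Three edges from different classes form a theta graph in which no two edges bound a disk. As above, its neighborhood is a once-punctured torus, so the three edges have the same anticlockwise order at $u$ and at $v$. Thus the classes have the same cyclic order at $u$ and at $v$. A graph of this kind with $r$ edges has a neighborhood of genus $\lfloor(r-1)/2\rfloor$, so there are at most four classes.

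Within a class the orders at $u$ and $v$ are opposite. So we may number the endpoints at $v$ anticlockwise in such a way that the edge $e$ ends at position $\iota(e)$. Since $u$ and $v$ have opposite signs, the corners of one color match the positions at $v$ with those at $u$ by a reflection.
\end{proof}

\begin{lemma}\label{one_class_lemma}
No disk face has all its edges in one class.
\end{lemma}

\begin{proof}
Suppose a black disk face does. Let $\Sigma$ be the union of the black annulus and a rectangle in $G$ containing the class. This is a once-punctured torus. The circuit is a simple closed curve in $\Sigma$ with non-zero algebraic intersection with $\mu$. So it belongs to a basis of the free group $\pi_1(\Sigma)$.

The circuit is null-homotopic in $X$, so the image of $\pi_1(\Sigma)$ in $\pi_1(X)$ is cyclic. It contains $\mu$, so it lies in $\pi_1(T_0)$ by Lemma~\ref{plane_lemma}. Then the edges of the class are homotopic into $T_0$ rel endpoints, contrary to admissibility.
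\end{proof}

In particular the two edges of a bigon lie in different classes $i$ and $j$. We call $\{i,j\}$ a {\em black pair} or a {\em white pair}, according to the color of the bigon.

\begin{lemma}\label{pair_lemma}
Let $\{i,j\}$ be a pair of some color, and let $\rho$ be the reflection of that color.
\begin{enumerate}
\item $\rho(m_i)=m_j$. In particular, different pairs of one color are disjoint.
\item If $|t|<\min(n_i,n_j)/2$ and $m_i+t$ is an integer, then the edges $m_i+t$ and $m_j+t$ bound a bigon of that color.
\item No trigon of that color has one edge in $i$ or $j$ and two edges in a single class $l\notin\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an edge $m_i+t$ of class $i$ we have $\rho\iota(m_i+t)=\rho(m_i)+t$.

(1) Let $m_i+t$ and $m_j+t'$ bound a bigon, with $|t|<n_i/2$ and $|t'|<n_j/2$. Put $\delta=\rho(m_i)-m_j$, which also equals $\rho(m_j)-m_i$. Since $\rho\iota$ exchanges the two edges, $\delta\equiv t'-t\equiv-\delta$ modulo $p$. But $2|t'-t|<n_i+n_j\le p$. So $t=t'$ and $\delta\equiv0$.

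(2) By (1) the two edges form a circuit. Varying $t$ gives a homotopy in $G\cup T_0$ from this circuit to the boundary of the given bigon. Since $F$ is incompressible, the circuit bounds a disk face.

(3) Suppose the edge is $m_i+t$. Its neighbors on the circuit are $m_j+t$ and $\iota(m_j-t)$, so $I_l$ contains both of $m_j\pm t$. As $I_l$ does not contain $m_j$, it contains the complement of the interval $J=(m_j-|t|,m_j+|t|)$. Then the interior of $I_i$ lies in $J$, which is impossible because $2|t|<n_i$.
\end{proof}

Form an auxiliary graph $\Gamma$ whose nodes are the classes, with one black or white link for each pair. By Lemma~\ref{pair_lemma}(1), each component of $\Gamma$ is a path or a cycle with alternating colors. Moreover the $m_i$ in a component are all integers or all half-integers.

Apply Lemma~\ref{pair_lemma}(2) with $t=0$ or $t=1/2$. We obtain one edge from each class of the component, such that linked edges bound a bigon. For a cycle these bigons would close up to give all of $F$, whereas $\chi(F)<0$. So {\em the components of $\Gamma$ are paths}.

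\begin{lemma}\label{four_lemma}
If $\Gamma$ is a path with four nodes, their order along the path is not their cyclic order around $u$ in either direction.
\end{lemma}

\begin{proof}
Suppose it is. After exchanging colors if necessary, we have edges $e_1,e_2,e_3,e_4$ in order around $u$, one from each class, with black bigons between $e_1,e_2$ and between $e_3,e_4$, and a white bigon between $e_2,e_3$.

Identify $T_0$ with $\R^2/(4\Z\times2\Z)$, so that the black annulus runs from $u$ at height $0$ to $v$ at height $1$. Choose the identification so that $e_j$ meets $u$ at $(j,0)$ and the four corners of the black bigons are vertical. Then $e_1,e_2,e_3,e_4$ meet $v$ at $(2,1),(1,1),(4,1),(3,1)$ respectively. After Dehn twists in the white annulus, both corners of the white bigon have displacement $(2,1)$ from $v$ to $u$.

The four edges cut $G$ into two disks. The boundary of one of them runs along $e_1,e_4,e_3,e_2$ in turn, with $e_1,e_3$ directed from $u$ to $v$ and $e_2,e_4$ directed from $v$ to $u$. Between edges it makes a displacement $(1,0)$ along $v$ or $(-1,0)$ along $u$.

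Slide each directed edge $e_j$ across the bigons onto $e_2$. It becomes the directed edge $e_2$, preceded and followed by a path in $T_0$ of displacement $-d_j$, where
$$d_1=(0,-1),\qquad d_2=(0,0),\qquad d_3=(2,1),\qquad d_4=(2,2).$$
The boundary of the disk is therefore homotopic to four copies of $e_2$, followed respectively by the displacements
$$(-1,-1),\qquad(-5,-3),\qquad(-1,-1),\qquad(-1,1).$$

Let $g\in\pi_1(X)$ be the loop based at $(1,1)$ consisting of $e_2$ followed by the displacement $(-1,-1)$. Let $a=(-4,-2)$ and $b=(0,2)$ in $\pi_1(T_0)$. We have shown that $g^2ag^2b=1$, that is,
$$(g^2a)^2=b^{-1}a\ne1.$$
By Lemma~\ref{plane_lemma}, $g^2a$ lies in $\pi_1(T_0)$, and so does $g^2$. By the same lemma and the absence of torsion, $g\in\pi_1(T_0)$. So $e_2$ is homotopic into $T_0$, a contradiction.
\end{proof}

\begin{proposition}\label{torus_proposition}
Suppose there is an admissible torus with $n=2$. Then either
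\begin{enumerate}
\item $p\le6|\chi(F)|$; or
\item $X$ contains an essential once-punctured torus whose boundary $\lambda\subset T_0$ satisfies $|\lambda\cdot\mu|=7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define the {\em cost} of a circuit of length $k$ to be $k-2$ if it bounds a disk face, and $k$ otherwise. The lengths add up to $2p$, and the Euler characteristics of the faces add up to $\chi(F)+p$. So the total cost is at most $2|\chi(F)|$.

We shall give each class a black weight and a white weight, each at most $2$, with sum $1$. The {\em weight} of a circuit is the sum of the weights of its edges in its own color. The total weight of all circuits is $p$. So (1) holds provided that every circuit satisfies
\begin{equation}\label{weight_inequality}
\text{weight}\le3\cdot\text{cost}.
\end{equation}

This is automatic for circuits that do not bound disk faces. Our weights will give every bigon weight $0$, so only disk faces of length $k\ge3$ need checking. For these it suffices that the weight is at most $k$, or that $k\ge4$ and the weight is at most $2(k-1)$.

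\smallskip
{\noindent\bf Case A.} (Each component of $\Gamma$ has at most two nodes)
Give the classes in black pairs black weight $0$ and white weight $1$. Give all other classes black weight $1$ and white weight $0$. Then \eqref{weight_inequality} holds.

\smallskip
{\noindent\bf Case B.} ($\Gamma$ is a path with four nodes)
We may assume that $\{x,y\}$ and $\{z,w\}$ are black pairs and $\{y,z\}$ is a white pair. A reflection that exchanges two points of a circle preserves each arc between them. So $m_x,m_y$ do not separate $m_z$ from $m_w$. By Lemma~\ref{four_lemma} the cyclic order must be $x,y,w,z$, up to reversal. Use the weights
$$\begin{array}{c|rrrr}
 &x&y&z&w\\ \hline
\text{black}&-1&1&1&-1\\
\text{white}&2&0&0&2
\end{array}$$
Black faces have weight at most $k$.

The white reflection preserves the two arcs between $m_y$ and $m_z$. One contains $I_x$ and the other contains $I_w$. So edges of classes $x$ and $w$ are never adjacent on a white circuit. By Lemma~\ref{one_class_lemma}, each white disk face therefore has an edge of class $y$ or $z$, and its weight is at most $2(k-1)$. If a white trigon had two edges of weight $2$, they would be in the same class, contrary to Lemma~\ref{pair_lemma}(3). So \eqref{weight_inequality} holds.

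\smallskip
{\noindent\bf Case C.} ($\Gamma$ has a component with three nodes)
Let $\{x,y\}$ be the black pair and $\{y,z\}$ the white pair. Let $w$ be the fourth class, if there is one. Use the weights
$$\begin{array}{c|rrrr}
 &x&y&z&w\\ \hline
\text{black}&0&0&2&0\\
\text{white}&1&1&-1&1
\end{array}$$
White faces have weight at most $k$. Black disk faces have weight at most $2(k-1)$, by Lemma~\ref{one_class_lemma}. So \eqref{weight_inequality} can fail only for a black trigon with exactly two edges of class $z$. By Lemma~\ref{pair_lemma}(3) its third edge has class $w$.

Assume that (1) fails. Then there is a black trigon with classes $z,z,w$. By the symmetry between the colors, there is also a white trigon with classes $x,x,w$. Take these two trigons, two copies of a black bigon, and two copies of a white bigon. In each color the edges of these polygons have classes
$$x,\ x,\ y,\ y,\ z,\ z,\ w.$$
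Match black edges with white edges of the same class, and join matched edges by the rectangles between them in $G$.

The orientation of $F$ directs all edges of black faces the same way between $u$ and $v$, and all edges of white faces the other way. So we obtain a proper map of an oriented surface $F_0$ to $X$, with $\chi(F_0)=6-7=-1$. Its boundary lies in $T_0$ and contains seven corners of each color, so it winds seven times along $K$. Each boundary curve winds positively, so no component of $F_0$ is a disk.

The singular and embedded Thurston norms agree \cite[Corollary~6.18]{Gabai1}. Hence $[F_0]\in H_2(X,\partial X)$ has norm at most $1$. Represent it by a norm-minimizing surface with no null-homologous components and with coherently oriented essential boundary on each torus. Since $X$ is hyperbolic, this surface is connected and essential, with $\chi=-1$. Its boundary lies in $T_0$. The number of boundary curves is $1$ or $3$, and it divides $7$. This gives (2).
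\end{proof}

\section{Hyperbolic knots}\label{hyperbolic_section}

In this section $M$ may have boundary unless we say otherwise.

\subsection{Hyperbolic knots in non-hyperbolic manifolds}

\begin{lemma}\label{existence_lemma}
Let $K$ be a hyperbolic knot in a non-hyperbolic manifold $M\ne S^3$, and let $F$ be a good $p$-Seifert surface. Then there is an admissible sphere, disk, annulus or torus, unless $M$ is a small SFS other than a prism manifold.
\end{lemma}

\begin{proof}
By geometrization there are three cases to consider.

Suppose first that $M$ contains an essential sphere, disk, annulus or torus $\widehat G$. Take a sphere if $M$ is reducible. Choose $\widehat G$ among the essential surfaces of its type so that $n$ is minimal. Since $X$ is hyperbolic, $n>0$. A compression of $G$ would give an essential surface of the same type with smaller $n$. If $G$ were a boundary parallel annulus, $\widehat G$ would bound a ball. So $G$ is essential in $X$. Every edge joins different components of $\partial G$, so it is not homotopic into $\partial X$. It is therefore essential in $F$.

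Suppose next that $M$ is a lens space. Being hyperbolic, $K$ is not isotopic into a Heegaard torus. Thin position then provides an admissible Heegaard torus. This is \cite[Lemma~3.2]{CG}, which rests on \cite{Gabai3,Rieck}.

Suppose finally that $M$ is a prism manifold. Choose a Klein bottle $B\subset M$ minimizing first $|B\cap K|$ and then $|B\cap F|$. The manifold $X$ contains no Klein bottle and no properly embedded M\"obius band. So $B$ meets $K$. Also $K$ is not isotopic to a curve on $B$: a two-sided curve could be pushed off $B$, and the complement of a one-sided curve in $B$ is a M\"obius band.

The surface $B$ has no compressing disk, since $M$ contains no projective plane or non-separating sphere. By minimality, no closed curve of $B\cap F$ bounds a disk in $F$. If an arc of $B\cap F$ were inessential in $F$, an outermost one would cut off a disk with interior disjoint from $B$. This disk would guide an isotopy of $K$ that removes two points of $B\cap K$, or moves $K$ onto $B$ if there is only one. So all the arcs are essential in $F$, and the boundary of a thin neighborhood of $B$ is an admissible torus.
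\end{proof}

\begin{theorem}\label{hyperbolic_knot_theorem}
Let $K$ be a hyperbolic knot in a non-hyperbolic manifold $M$. Then either
\begin{enumerate}
\item $\|K\|\ge1/12$; or
\item $K$ is $K_{14}$; or
\item $M$ is a small SFS other than a prism manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (1) and (3) fail, and choose a good surface with $p>6|\chi(F)|$. Then $M\ne S^3$, since there $p=1$. By Lemma~\ref{existence_lemma} and Propositions~\ref{easy_proposition} and~\ref{torus_proposition}, $X$ contains an essential once-punctured torus of slope $\lambda$, with $|\lambda\cdot\mu|=7$. Filling $T_0$ along $\lambda$ creates a non-separating torus. So neither of the fillings along $\lambda$ and $\mu$ is hyperbolic.

On a cusp of a hyperbolic manifold with at least two cusps, two non-hyperbolic filling slopes have intersection number at most $5$ \cite[Theorem~1.3]{Gordon}. So $X$ has one cusp. By \cite[Theorem~1.4]{BGZ}, if the slope of an essential once-punctured torus in a one-cusped hyperbolic manifold meets a non-hyperbolic filling slope $7$ times, then the manifold and the slopes are those of Example~\ref{K14}.
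\end{proof}

\subsection{Cusp estimates}

Let $K$ be hyperbolic. Measure lengths $\ell$ on the boundary of the maximal cusp neighborhood of $T_0$, and let $A$ be the area of this torus. We use four known results.
\begin{itemize}
\item[(a)] The boundary curves on $T_0$ of an essential surface $F$ have total length at most $6|\chi(F)|$ \cite[Theorem~5.1]{Agol1}.
\item[(b)] $A\ge2\sqrt3$ \cite[\S~1]{GHMTY}.
\item[(c)] If $\ell(\mu)>6$ then $M$ is hyperbolic, by \cite{Agol1,Lackenby} and geometrization.
\item[(d)] If $\ell(\mu)/\sqrt A>7.5832$ then $M$ is hyperbolic, and $K$ is isotopic to a geodesic of length less than $0.16$ with an embedded tube of radius $\operatorname{arctanh}(1/\sqrt3)>0.65$ \cite[Theorems~1.2 and~5.7, Corollary~5.13]{HK}.
\end{itemize}

\begin{proposition}\label{cusp_proposition}
Let $K$ be a hyperbolic knot in $M$.
\begin{enumerate}
\item If $M$ is not hyperbolic, then $\|K\|\ge A/72>1/21$.
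\item If $\|K\|\le1/49$, then $M$ is hyperbolic and $K$ is isotopic to the core of a Margulis tube.
\end{enumerate}
\end{proposition}

\begin{proof}
For a good surface $F$, the classes $\mu$ and $[\partial F\cap T_0]$ span a parallelogram of area $pA$. So $pA\le6\ell(\mu)|\chi(F)|$ by (a), and hence $\|K\|\ge A/(12\ell(\mu))$. Now (1) follows from (b) and (c), since $\sqrt3/36>1/21$. Under the hypothesis of (2),
$$\ell(\mu)/\sqrt A\ge\tfrac{49}{12}(2\sqrt3)^{1/2}>7.59,$$
and (d) applies.
\end{proof}

\subsection{Finiteness}\label{finite_subsection}

\begin{theorem}\label{finite_theorem}
Let $c<1/12$. Up to homeomorphism there are only finitely many pairs $(M,K)$ with $M$ closed and non-hyperbolic, $K$ hyperbolic, and $\|K\|\le c$.
\end{theorem}

\begin{proof}
Suppose $(M_i,K_i)$ is an infinite sequence of distinct such pairs. A one-cusped hyperbolic manifold has finitely many non-hyperbolic fillings, so we may assume the exteriors $X_i$ are distinct.

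By Proposition~\ref{cusp_proposition}(1), the maximal cusp of $X_i$ has volume $A/2<3$. Agol proved that, for each $\epsilon>0$, hyperbolic manifolds with a maximal cusp of volume less than $\pi-\epsilon$ have bounded volume \cite[Theorem~3.2]{Agol2}. So the J{\o}rgensen--Thurston theorem \cite[\S~5.12]{Thurston} applies. After passing to a subsequence, there is a hyperbolic manifold $Y$ with boundary $T_0\cup T_1\cup\dots\cup T_r$, $r\ge1$, such that $X_i$ is obtained by filling $T_1,\dots,T_r$ along slopes of length at least $L_i$, where $L_i\to\infty$.

The $M_i$ are not hyperbolic. By the hyperbolic Dehn surgery theorem \cite[\S~5.8]{Thurston}, the meridians of the $K_i$ therefore lie in a finite set of slopes on $T_0$. We may assume they all equal one slope $\mu$. By the same theorem, the filling $Y(\mu)$ is not hyperbolic. It has non-empty boundary, so by Theorem~\ref{hyperbolic_knot_theorem} its core has rational genus at least $1/12$.

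Let $S_i$ be a good $p_i$-Seifert surface realizing $\|K_i\|$. Isotope it to meet the $r$ filling solid tori in the least possible number $h_i$ of meridian disks. Then $F_i=S_i\cap Y$ is a good $p_i$-Seifert surface for the core of $Y(\mu)$, so $|\chi(F_i)|\ge p_i/6$. Applying (a) at each of $T_1,\dots,T_r$ gives $h_iL_i\le6r|\chi(F_i)|$. Hence, for large $i$,
$$\|K_i\|=\frac{|\chi(F_i)|-h_i}{2p_i}\ge\frac1{12}\Big(1-\frac{6r}{L_i}\Big)>c,$$
a contradiction.
\end{proof}

\section{General knots}\label{general_section}

We now pass to arbitrary knots, using the JSJ decomposition of the exterior.

\begin{theorem}\label{main_theorem}
Let $K$ be a knot with irreducible exterior in a closed $3$-manifold $M$, and suppose $\|K\|<1/12$. Then either
\begin{enumerate}
\item $K$ satisfies one of \textup{(G1)--(G4)}; or
\item $K$ is a cable, with winding number $k\ge1$, of a hyperbolic knot $K_0$ in a hyperbolic piece of $M$, and $K_0$ is isotopic to the core of a Margulis tube if $\|K\|\le k/49$; or
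\item $K$ is $K_{16}$ or $K_{14}$, up to homeomorphism; or
\item $M$ is a small SFS other than a prism manifold, $K$ is hyperbolic, and $\|K\|>1/21$.
\end{enumerate}
For each $c<1/12$, only finitely many pairs $(M,K)$ as in \textup{(4)} have $\|K\|\le c$.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{finite_theorem}. If $\partial X$ is compressible then $X$ is a solid torus and (G1) holds. So assume that $\partial X$ is incompressible. Choose a good $p$-Seifert surface $S$ realizing $\|K\|$, positioned as in Lemma~\ref{piece_lemma}. Then
\begin{equation}\label{hypothesis}
p>6|\chi(S)|.
\end{equation}
Let $P$ be the piece of $X$ containing $T_0$, and put $W=P\cup N(K)$.

Suppose $P$ is hyperbolic. The surface $S\cap P$ shows that the rational genus of $K$ in $W$ is at most $\|K\|$. If $W$ is hyperbolic then it is a piece of $M$, and (2) holds with $k=1$ by Proposition~\ref{cusp_proposition}(2). Otherwise Theorem~\ref{hyperbolic_knot_theorem} shows that $W$ is closed, so $W=M$. The same theorem and Proposition~\ref{cusp_proposition}(1) then give (3) or (4).

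From now on suppose $P$ is Seifert fibered. If $\mu$ is the fiber slope, then $|\chi(S)|\ge c(P)p$ by Lemma~\ref{piece_lemma}. By \eqref{hypothesis} this forces $P=Q$, and we switch to the other fibration. So we may assume that the fibration extends over $W$, with $K$ as a fiber. There are four cases.

\smallskip
{\noindent\bf Case A.} ($W$ is not $Q$, $T^2\times I$ or a solid torus)
If $W$ is closed then $W=M$. Otherwise $W$ has incompressible boundary and a unique fibration, so by \S~\ref{pieces_subsection} it is a piece of $M$. Either way (G1) holds.

\smallskip
{\noindent\bf Case B.} ($W=Q$)
Let $P'$ be the piece of $X$ on the other side of $\partial W$. Either $W$ is a piece of $M$, or $W\cup P'$ is Seifert fibered. So (G4) holds if our fibration of $W$ has fiber $\beta$. Assume it has fiber $\alpha$. Then $\alpha$ is not a fiber slope of $P'$. If $\beta$ is not one either, then $W$ is a piece of $M$ and (G1) holds.

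So let $P'$ be Seifert fibered with fiber $\beta$, and write $[S\cap\partial W]=a\alpha+b\beta$. Computing in $H_1(W;\Q)$ gives $p=|a|$ if $K$ is an ordinary fiber, and $p=2|a|$ if $K$ is exceptional. By Lemma~\ref{piece_lemma}(1),
$$|\chi(S)|\ge|b|/2+c(P')|a|.$$
If $P'$ is another copy of $Q$, then $|a|\le|b|$ by Lemma~\ref{piece_lemma}(2), contrary to \eqref{hypothesis}. So $c(P')\ge1/6$. Now \eqref{hypothesis} implies that $K$ is exceptional and that
\begin{equation}\label{sixteen}
\frac{|b|}{2|a|}+c(P')<\frac13.
\end{equation}

Thus $P'$ fibers over a disk with cone points of orders $(2,3)$, $(2,4)$ or $(2,5)$. The class $a\alpha+b\beta$ is a multiple of the rationally null-homologous slope $\lambda$ of $P'$. This slope meets the fiber $6$, $4$ or $10$ times respectively. So the left side of \eqref{sixteen} equals
$$\frac j{12}+\frac16,\qquad\frac j8+\frac14,\qquad\text{or}\qquad\frac j{20}+\frac3{10},$$
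where $j=|\lambda\cdot\alpha|\ge1$. Only the first, with $j=1$, is less than $1/3$. Hence $P'$ is the trefoil exterior, and $\alpha$ meets both its fiber and its longitude once. So $\alpha$ is the meridian, and $K$ is $K_{16}$.

\smallskip
{\noindent\bf Case C.} ($W=T^2\times I$)
Here $c(P)=1$. Let $\kappa=[K]\in H_1(W)$. Let $\sigma_1,\sigma_2\in H_1(W)$ be the classes of the intersections of $S$ with the two boundary tori, oriented so that $\sigma_1-\sigma_2=p\kappa$. By Lemma~\ref{piece_lemma},
$$|\chi(S\cap P)|\ge|\sigma_1\cdot\kappa|=|\sigma_2\cdot\kappa|.$$

Suppose the two tori are glued to each other. Then $M$ is a torus bundle, whose monodromy $\phi$ satisfies $(\phi-1)\sigma_2=p\kappa$. We have $\phi\kappa\ne\pm\kappa$, because the torus belongs to the JSJ family of $X$. So $\tr\phi\ne2$, since otherwise $(\phi-1)^2=0$ and $\phi\kappa=\kappa$. Therefore
$$|\sigma_2\cdot\kappa|=\frac{p\,|\kappa\cdot\phi\kappa|}{|\det(\phi-1)|}\ge\frac p{|2-\tr\phi|}.$$
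By \eqref{hypothesis} $\phi$ is Anosov, and (G3) holds.

Otherwise let $P_1,P_2$ be the adjacent pieces of $X$. Unless they have Seifert fibrations with the same fiber slope $f$ in $W$, the torus containing $K$ is a JSJ torus of $M$, and (G3) holds. If they do, then $f\ne\pm\kappa$, so
$$p\le|\sigma_1\cdot f|+|\sigma_2\cdot f|.$$
If $P_1=P_2$, then $c(P_1)\ge1/2$ and each term is at most $2|\chi(S)|$. If $P_1\ne P_2$, the $i$th term is at most $6|\chi(S\cap P_i)|$ when $P_i$ is not $Q$. When $P_i$ is $Q$, it is at most $|\sigma_i\cdot\kappa|\le|\chi(S\cap P)|$. In every case $p\le6|\chi(S)|$, contrary to \eqref{hypothesis}.

\smallskip
{\noindent\bf Case D.} ($W$ is a solid torus)
Then $P$ is a cable space. The knot $K$ is an ordinary fiber, and it is a cable of the core $K_0$ of $W$, with winding number $k\ge2$. The exterior $X_0$ of $K_0$ is irreducible with incompressible boundary, and $S\cap X_0$ is a $kp$-Seifert surface. So
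$$\|K_0\|\le\|K\|/k<1/24.$$
Let $P_0$ be the piece of $X_0$ containing $\partial W$. If $P_0$ is hyperbolic, apply the first part of the proof to $K_0$. Its rational genus is too small for (3) or (4), so $K$ satisfies (2).

Suppose $P_0$ is Seifert fibered. On $\partial W$ let $\mu_0$ be the meridian of $W$, let $f$ be the fiber of $P$, and let $\sigma=[S\cap\partial W]$. Orient these so that $f\cdot\mu_0=k$ and $\sigma\cdot\mu_0=kp$.

We claim that no fiber slope $f_0$ of $P_0$ has $f_0\cdot\mu_0=1$. If one does, then $f=kf_0+r\mu_0$ with $r\ne0$. Intersecting with $\sigma$ gives
$$p\le|\sigma\cdot f|/k+|\sigma\cdot f_0|.$$
Since $c(P)\ge1/2$, the first term is at most $|\chi(S\cap P)|$. The second is at most $6|\chi(S\cap P_0)|$ if $P_0$ is not $Q$. If $P_0$ is $Q$, it is at most $|\sigma\cdot f|\le2|\chi(S\cap P)|$. This contradicts \eqref{hypothesis} and proves the claim.

Now apply the preceding analysis to $K_0$. By the claim, $K_0$ is an exceptional fiber of $P_0\cup W$, so it falls under Case A or Case B. It is not $K_{16}$, since $\|K_0\|<1/24$. So it is an exceptional fiber of a piece of $M$.

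To obtain (G2), it remains to see that $M$ is not $S^3$ or a lens space. A Seifert fibration of such a manifold has base $S^2$ with at most two cone points, or $\RP^2$ with at most one. Since $X_0$ is not a solid torus, we would have $X_0=Q$. A filling of $Q$ with finite cyclic fundamental group has $\mu_0\cdot\alpha=\pm1$, contrary to the claim.
\end{proof}

\begin{corollary}\label{graph_corollary}
In a closed irreducible toroidal graph manifold, every non-trivial knot with $\|K\|<1/16$ is geometric. The constant $1/16$ is optimal.
\end{corollary}

\begin{proof}
If the exterior is reducible, then $K$ lies in a ball, so it is trivial or $\|K\|\ge1/2$. Otherwise Theorem~\ref{main_theorem} applies, and only conclusion (1) is possible. Example~\ref{K16} shows that the constant cannot be increased.
\end{proof}

The other rows of the table in the introduction follow from Theorem~\ref{main_theorem} in the same way.

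\begin{remark}
Conclusions (1) and (2) hold in all closed manifolds with the optimal constant $1/16$ if and only if no knot as in (4) has $\|K\|<1/16$. By Proposition~\ref{cusp_proposition}, the exterior of such a knot has a maximal cusp of volume less than $9/4$. It is therefore a Dehn filling of one of the sixteen manifolds that account for all cusps of volume at most $2.62$ \cite{GHMTY}. Theorem~\ref{finite_theorem} shows that there are at most finitely many such knots. We have not determined whether there are any.
\end{remark}

\end{document}
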